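\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\s}{\mathfrak S}
\newcommand{\per}{\mathfrak P}
\newcommand{\lin}{\mathfrak L}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\Rel}{\operatorname{Rel}}

\begin{document}

\title[Uniform exponential growth for HHGs]{A short proof of uniform exponential growth for hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a hierarchically hyperbolic group is virtually abelian or has uniform exponential growth. This contains the theorem of Abbott, Ng, and Spriano on virtually torsion-free hierarchically hyperbolic groups, as well as its cubical counterpart, obtained with Gupta and Petyt. No assumption on torsion or colorability is needed. The main step is a coarse fixed point argument, which uses only a double count and coarse medians.
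\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group has \emph{uniform exponential growth} when the balls in its Cayley graphs grow at an exponential rate that is bounded below independently of the generating set. Wilson showed that this is stronger than exponential growth \cite{Wil}, and Sauer and Schesler have separated the two notions even among acylindrically hyperbolic groups \cite{SS}. The notions agree for hyperbolic groups \cite{Kou}, linear groups in characteristic zero \cite{EMO}, subgroups of mapping class groups \cite{Man}, and groups acting freely on CAT(0) square complexes \cite{KS}.

The \emph{hierarchically hyperbolic groups} (HHGs) of Behrstock, Hagen, and Sisto \cite{BHS1,BHS2} include hyperbolic groups, mapping class groups, and many cubical groups. Abbott, Ng, and Spriano proved that a virtually torsion-free HHG without uniform exponential growth is quasi-isometric to a product $\Z\times E$ \cite{ANS}. An appendix by Gupta and Petyt improves this conclusion to ``virtually abelian'' in the cubical case. We obtain both results from one stronger statement.

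\begin{theorem}\label{thm:main}
Let $G$ be a hierarchically hyperbolic group that is not virtually abelian. There is a constant $M$ such that, for every finite generating set $X$ of $G$, some two elements of $X$--length at most $M$ freely generate a free semigroup. In particular, $G$ has uniform exponential growth.
\end{theorem}

The next two corollaries are Theorems 1.2 and 1.1 of \cite{ANS}, without their restrictions on torsion. Finite groups, which we exclude from the first, are tacitly excluded there too.

\begin{coro}\label{cor:product}
An infinite hierarchically hyperbolic group has uniform exponential growth or is quasi-isometric to $\Z\times E$ for some space $E$.
\end{coro}

\begin{coro}\label{cor:cubes}
Suppose that a finite index subgroup of $G$ acts properly (for instance, freely) and cocompactly on a locally finite, finite-dimensional CAT(0) cube complex with a factor system. Then $G$ is virtually abelian or has uniform exponential growth.
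\end{coro}

\subsection{HHGs without uniform exponential growth}
By Theorem~\ref{thm:main}, the only such groups are the virtually abelian ones, which answers \cite[Question~1.6]{ANS}. The closest earlier result is that of Wan and Yang \cite{WY}. They prove uniform exponential growth for \emph{colorable} HHGs that are not virtually abelian, using a proper action on a finite product of hyperbolic spaces built from projection complexes \cite{HP}, and they ask about the remaining case. There are HHGs that are not colorable \cite{Hag}, and HHGs that are not virtually torsion-free \cite{Hug}.

Wan and Yang also treat subgroups, and \cite{ANS} finds short free subgroups under extra hypotheses. We do not address these refinements. Our proof uses an ultrafilter, so it gives no explicit value for $M$.

\subsection{About the proof of Theorem~\ref{thm:main}}
The argument in \cite{ANS} follows the axes of individual generators. It needs the classification of hierarchical automorphisms \cite{DHS,DHS2} and a uniform lower bound on translation lengths. Such a bound can fail in a given domain, and the form in which it does hold was proved using injective metric spaces \cite{AHPZ}. The argument continues with ping-pong for transverse and nested domains, acylindricity, and a product decomposition, and the cubical case requires further work.

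We use none of these tools, and look instead at all short words at once. If the theorem fails, the short words in a sequence of bad generating sets form a group $\Gamma$. Only finitely many domains have finite orbit, and $\Gamma$ almost fixes a point in each of these, apart from the quasi-lines. We then descend through the remaining domains one level at a time. At each level, a double count shows that the current point is misplaced in only finitely many domains, and the median of three of its translates repairs it. In the end the point is almost fixed everywhere except in the quasi-lines, where commutators act boundedly. So $\Gamma$ has finitely many commutators, and this makes $G$ virtually abelian.

Several ingredients are borrowed. Passing from joint displacement to free semigroups is the method of Breuillard and Fujiwara \cite{BF}. Wan and Yang \cite{WY} combine it with commutators to deal with quasi-lines, as we do. Invariant families of domains are central to \cite{ANS} and to work of Petyt and Spriano \cite{PS}; Lemma~\ref{lem:periodic} reproves variants of facts from \cite[Section~3]{ANS} and \cite{WY}. Step~1 of Proposition~\ref{prop:fixed} is a form of the passing-up lemma \cite[Lemma~2.5]{BHS2}. Lemma~\ref{lem:count} is a metric relative of a theorem of Brailovsky, Pasechnik, and Praeger on almost invariant sets \cite{BPP}. The new part is the descent, which works directly in the hierarchy.

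\medskip
\noindent\textbf{Organization:} Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:structure} treats domains with finite orbit and proves the counting lemma. Section~\ref{sec:proof} proves the theorem and its corollaries.

\section{Background and past results}\label{sec:background}

\subsection{Uniform exponential growth}
Generating sets are finite, symmetric, and contain the identity, so $X^n$ is the ball of radius $n$. Uniform exponential growth means that $\lambda(X)=\lim_n\frac1n\log|X^n|$ has positive infimum over all generating sets $X$. A \emph{free pair} is a pair of elements that freely generate a free semigroup. If $X^M$ contains a free pair, then $\lambda(X)\geq(\log 2)/M$.

\begin{lemma}[{\cite[Lemma~3.4]{SW}}]\label{lem:index}
If $X$ generates $G$ and $H\leq G$ has finite index $i$, then $X^{2i-1}\cap H$ generates $H$.
\end{lemma}

Thus the conclusion of Theorem~\ref{thm:main} passes from a finite index subgroup to the whole group. We will also use the following classical fact.

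\begin{lemma}[Neumann]\label{lem:neumann}
Let $\Gamma$ act on a set $\Omega$ with all orbits infinite. For any finite $A,B\subseteq\Omega$ there is $g\in\Gamma$ with $gA\cap B=\emptyset$.
\end{lemma}

Indeed, the elements $g$ that fail lie in finitely many cosets of point stabilizers, and no group is a finite union of cosets of infinite index subgroups \cite{Neu}.

\subsection{Finding free semigroups}
Write $\tau(a)=\lim_n d(p,a^np)/n$ for the stable translation length of an isometry $a$. In a hyperbolic space, an isometry with $\tau(a)>0$ fixes exactly two boundary points.

\begin{prop}[{\cite[Theorem~1.4 and Proposition~11.1]{BF}}]\label{prop:BF}
For each $\delta$ there is $B>0$ such that the following hold in every geodesic $\delta$--hyperbolic space $Y$.
\begin{enumerate}
\item For each finite nonempty set $T$ of isometries, some $a\in T\cup T^2$ satisfies
\[\tau(a)\geq \inf_{p\in Y}\max_{t\in T}d(p,tp)-B.\]
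\item If $\tau(a),\tau(b)>B$ and the fixed point sets of $a$ and $b$ in $\partial Y$ are not equal, then $a^{\pm1},b^{\pm1}$ is a free pair for some choice of signs.
\end{enumerate}
\end{prop}

\subsection{Hierarchically hyperbolic groups}
We list the properties that we need, and refer to \cite{BHS2} for the full definition. Let $(G,\s)$ be an HHG, and let $d$ be a fixed word metric on $G$. The set $\s$ of \emph{domains} has a partial order $\nest$, called nesting, with a largest element $S$. We write $\pnest$ for proper nesting. Two incomparable domains are either orthogonal or transverse. Each $U\in\s$ has a geodesic $\delta$--hyperbolic space $\C U$ and a projection $\pi_U\colon G\to\C U$. There is a nonempty set $\rho^V_U\subseteq \C U$ whenever $V\pnest U$ or $V$ is transverse to $U$.

The group $G$ acts on $\s$ with finitely many orbits, preserving the relations, and it acts on $\bigsqcup_U\C U$ by isometries $g\colon\C U\to\C(gU)$. As usual, we take the projections to be coarsely onto \cite[Proposition~1.16]{DHS} and the structure to be exactly equivariant \cite[Section~2.1]{DHS2}:
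\[g\pi_U(x)=\pi_{gU}(gx),\qquad g\rho^V_U=\rho^{gV}_{gU}.\]
We also take each $\pi_U(x)$ to be a single point, by choosing a point of each $\pi_U(1)$ and extending equivariantly. Then $d_U(x,y)=d_{\C U}(\pi_U(x),\pi_U(y))$ is a pseudometric on $G$, and $d_{gU}(gx,gy)=d_U(x,y)$. The following hold for every sufficiently large constant $D\geq1$.

\begin{enumerate}[(H1)]
\item \emph{Projections.} We have $d_U(x,y)\leq D\,d(x,y)+D$, and $\pi_U(G)$ is $D$--dense in $\C U$. Each $\rho^V_U$ and each bounded $\C U$ has diameter at most $D$.
\item \emph{Finite complexity.} Each $\nest$--chain has at most $D$ elements.
\item \emph{Large links.} Given $W\in\s$ and $x,y\in G$, there are at most $D\,d_W(x,y)+D$ domains $T_i\pnest W$ such that every $V\pnest W$ with $d_V(x,y)>D$ is nested in some $T_i$.
\item \emph{Bounded geodesic image.} If $V\pnest U$ and $d_V(x,y)>D$, then every geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $D$ of $\rho^V_U$.
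\item \emph{Partial realization.} Given pairwise orthogonal domains $U_i$ and points $p_i\in\C U_i$, there is $x\in G$ with $\pi_{U_i}(x)$ within $D$ of $p_i$ for all $i$.
\item \emph{Uniqueness.} For each $r$ there is $\theta$ such that $d(x,y)>\theta$ implies $d_U(x,y)>r$ for some $U$.
\item \emph{Medians.} Given $x_1,x_2,x_3\in G$, there is $m\in G$ with $d_U(m,x_i)\leq d_U(x_i,x_j)+D$ for all $U\in\s$ and all $i\neq j$.
\end{enumerate}

Items (H1)--(H6) come directly from the axioms: the bound on bounded $\C U$ holds because there are finitely many orbits, and (H4) combines the axiom of that name with consistency. In (H7), $m$ is the coarse median, whose projection to each $\C U$ is uniformly close to all three sides of a triangle on the $\pi_U(x_i)$ \cite[Lemma~2.6 and Theorem~3.1]{BHS2}.

The \emph{depth} of $U$ is the largest $j$ for which there is a chain $U=U_j\pnest\dots\pnest U_0=S$. It is $G$--invariant and less than $D$, and a properly nested domain has strictly larger depth.

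\section{Structural results}\label{sec:structure}

\begin{defn}
A domain is \emph{periodic} if its $G$--orbit is finite. A periodic domain $U$ is \emph{linear} if there is a $(1,c)$--quasi-isometry $f\colon\C U\to\R$ for some $c$. We write $\per$ for the set of periodic domains and $\lin\subseteq\per$ for the set of linear ones.
\end{defn}

The set $\per$ is finite, since $\s$ has finitely many orbits. Let $H\leq G$ be the finite index subgroup that fixes each periodic domain and fixes both ends of $\C U$ for each $U\in\lin$. By (H1), $H$ acts coboundedly on $\C U$ for every $U\in\per$.

\begin{lemma}\label{lem:periodic}
After increasing $D$, the following hold.
\begin{enumerate}
\item Distinct periodic domains $U,V$ with $\C U$ and $\C V$ unbounded are orthogonal.
\item If $U\in\per\setminus\lin$, then $H$ preserves no pair of distinct points of $\partial\C U$.
\item If $U\in\lin$, then $d_U(x,[g,h]x)\leq D$ for all $g,h\in H$ and $x\in G$.
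\item If $V\pnest U\in\lin$, then $\C V$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, after possibly exchanging $U$ and $V$, the set $\rho^V_U$ is defined. It is bounded and $H$--invariant, which is impossible for a cobounded action on an unbounded space.

(2) Join the points of an invariant pair by a $(1,c)$--quasigeodesic line. All $H$--translates of this line lie in a fixed neighborhood of it. By coboundedness the line is coarsely dense, so $U$ is linear.

(3) A self-map of $\R$ that changes distances by a bounded amount is uniformly close to an isometry. Hence each element of $H$ acts in the coordinate $f$ as a translation, up to an error independent of the element. In a commutator the translations cancel.

(4) Fix $q\in\rho^V_U$, normalize $f$ so that $f(q)=0$, and put $\varphi=f\circ\pi_U$. If $d_V(x,y)>D$, then a geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $2D$ of $q$ by (H4), so
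\[|\varphi(x)|+|\varphi(y)|\leq|\varphi(x)-\varphi(y)|+4D+3c.\]
Thus, for $r=2D+2c$, each of the sets $\{\varphi>r\}$ and $\{\varphi<-r\}$ has bounded image in $\C V$. Choose $z\in G$ with $d_U(1,z)>2r+c$. For every $h\in H$ we have $|\varphi(h)-\varphi(hz)|>2r$, so $h$ or $hz$ lies in one of the two sets. Their union is therefore coarsely dense in $G$, and $\C V$ is bounded by (H1).
\end{proof}

\begin{lemma}\label{lem:start}
There is a constant $R_0$ with the following property. Suppose that $X$ generates $H$, that $n\geq1$, and that $X^{2n+2}$ contains no free pair. Then some $x\in G$ satisfies $d_U(x,gx)\leq R_0$ for all $g\in X^n$ and all $U\in\per\setminus\lin$.
\end{lemma}

\begin{proof}
Let $U\in\per\setminus\lin$ with $\C U$ unbounded, and suppose that some $a\in X^{2n}$ has $\tau(a)>B$ on $\C U$. By Lemma~\ref{lem:periodic}(2), some $s\in X$ does not preserve the pair of fixed points of $a$. Proposition~\ref{prop:BF}(2), applied to $a$ and $sas^{-1}$, then gives a free pair in $X^{2n+2}$, a contradiction.

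So Proposition~\ref{prop:BF}(1) gives a point $p_U\in\C U$ that every element of $X^n$ moves by at most $2B+1$. By Lemma~\ref{lem:periodic}(1) and (H5), a single $x\in G$ projects within $D$ of all the points $p_U$. Take $R_0=2B+1+2D$, which by (H1) also covers the domains with $\C U$ bounded.
\end{proof}

The next lemma handles the domains with infinite orbit. It involves no geometry.

\begin{lemma}\label{lem:count}
Let $\Gamma$ act on a set $\Omega$ with all orbits infinite. For $V\in\Omega$, let $\sigma_V\colon\Gamma\times\Gamma\to[0,\infty]$ be a pseudometric, with $\sigma_{\gamma V}(\gamma g,\gamma h)=\sigma_V(g,h)$ for all $\gamma,g,h\in\Gamma$. Put
\[\Rel_t(g,h)=\{V\in\Omega\mid \sigma_V(g,h)>t\},\]
and suppose that $\sup_{g,h}|\Rel_D(g,h)|<\infty$. Then there are a finite set $F\subseteq\Omega$ and a number $r$ such that
\[\sigma_V(g,h)\leq r\qquad\text{whenever }V\notin gF\cup hF.\]
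\end{lemma}

\begin{proof}
For $t\geq D$, let $N(t)=\max_{g,h}|\Rel_t(g,h)|$. This is a non-increasing function with values in the non-negative integers, so we may fix $t$ with $N(t)=N(2t)$. Call this value $N$. By invariance there is $a\in\Gamma$ such that $F=\Rel_{2t}(1,a)$ has exactly $N$ elements.

Suppose first that $gF\cap hF=\emptyset$, and consider the four sets
\[\Rel_t(g,h),\qquad\Rel_t(ga,h),\qquad\Rel_t(g,ha),\qquad\Rel_t(ga,ha).\]
Their sizes sum to at most $4N$. If $V\in gF$, then $\sigma_V(g,ga)>2t$. By the triangle inequality, $V$ lies in one of the first two sets and in one of the last two. Likewise, each $V\in hF$ lies in at least two of the four sets. The $2N$ elements of $gF\cup hF$ thus already contribute $4N$ to the sum, and so
\[\Rel_t(g,h)\subseteq gF\cup hF.\]

Now let $g,h$ be arbitrary and let $V\notin gF\cup hF$. Lemma~\ref{lem:neumann} gives $k\in\Gamma$ with $kF$ disjoint from $gF\cup hF\cup\{V\}$. By the first case, $\sigma_V(g,h)\leq\sigma_V(g,k)+\sigma_V(k,h)\leq2t$.
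\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $(G,\s)$ be an HHG for which no constant $M$ as in Theorem~\ref{thm:main} exists. We show that $G$ is virtually abelian. By Lemma~\ref{lem:index}, for each $n\geq 1$ there is a generating set $X_n$ of $H$ such that $X_n^{2n+2}$ contains no free pair.

\subsection{The group of short words}
Fix a non-principal ultrafilter $\omega$ on the positive integers. For a set $A$, let $A^*$ be the set of sequences in $A$ modulo agreement for $\omega$--almost all $n$, and write $[a_n]$ for the class of $(a_n)$. We regard $A$ as the subset of constant sequences, so $A^*=A$ when $A$ is finite.

The group $G^*$ acts on $\s^*$, and nesting and depth extend to $\s^*$ coordinatewise. For $U=[U_n]$, $x=[x_n]$, and $y=[y_n]$, put
\[d_U(x,y)=\lim_\omega d_{U_n}(x_n,y_n)\in[0,\infty].\]
These are pseudometrics on $G^*$, and again $d_{gU}(gx,gy)=d_U(x,y)$. Define a subgroup of $H^*$ by
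\[\Gamma=\bigcup_{k\geq1}\big\{[g_n]\ \big|\ g_n\in X_n^k\text{ for all }n\big\}.\]

\begin{lemma}\label{lem:orbits}
Let $H$ act on a set $A$, and suppose that $a_n\in A$ has infinite orbit for almost all $n$. Then $[a_n]\in A^*$ has infinite $\Gamma$--orbit.
\end{lemma}

\begin{proof}
When $Ha_n$ is infinite, the finite sets $X_n^ja_n$ increase strictly with $j$, since otherwise one of them would be $H$--invariant. So for every $k$ we can choose $g_{n,1},\dots,g_{n,k}\in X_n^k$ sending $a_n$ to $k$ distinct points. The classes $[g_{n,i}]\in\Gamma$ then send $[a_n]$ to $k$ distinct points.
\end{proof}

In particular, since $\per$ is finite, every element of $\s^*\setminus\per$ has infinite $\Gamma$--orbit.

\subsection{An almost fixed point}
For $k\geq0$, consider the $\Gamma$--invariant set
\[\s_k=\{U\in\s^*\setminus\lin\mid U\in\per\text{ or }U\text{ has depth less than }k\}.\]

\begin{prop}\label{prop:fixed}
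For each $k$ there are $x\in G^*$ and $R<\infty$ such that $d_U(x,\gamma x)\leq R$ for all $\gamma\in\Gamma$ and all $U\in\s_k$.
\end{prop}

\begin{proof}
For $k=0$, take $R=R_0$ and $x=[x_n]$, where $x_n$ is given by Lemma~\ref{lem:start} for $X_n$ and $n$. This works because each $\gamma\in\Gamma$ has its $n$th coordinate in $X_n^n$ for almost all $n$.

Suppose that $x$ and $R$ work for $k$. By invariance, $d_U(gx,hx)\leq R$ for all $g,h\in\Gamma$ and $U\in\s_k$. Let $\Omega=\s_{k+1}\setminus\s_k$ be the set of elements of $\s^*\setminus\per$ of depth $k$. All $\Gamma$--orbits in $\Omega$ are infinite.

\smallskip
\noindent\emph{Step 1: few domains separate two orbit points.}
Fix $g,h\in\Gamma$, and put
\[A=\{V\in\Omega\mid d_V(gx,hx)>D\},\qquad b=D(R+2).\]
We claim that at most $b^{k-j}$ elements of $A$ are nested in any given $W\in\s^*$ of depth $j\leq k$. Taking $W=S$ will give $|A|\leq b^k$.

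We use downward induction on $j$. If $j=k$, the only candidate is $W$ itself. Let $j<k$. If $W\in\lin$, there are no such elements, by Lemma~\ref{lem:periodic}(4) and (H1). Otherwise $W\in\s_k$, so $d_W(gx,hx)\leq R$, and the corresponding distance in the $n$th coordinate is at most $R+1$ for almost all $n$. Applying (H3) in each coordinate, we obtain at most $b$ elements $T_i\pnest W$ of $\s^*$ such that every element of $A$ nested in $W$ is nested in some $T_i$. Each $T_i$ has depth greater than $j$, and so contains at most $b^{k-j-1}$ elements of $A$ (none, if its depth exceeds $k$). The claim follows.

\smallskip
\noindent\emph{Step 2: the median of three translates.}
By Step~1, Lemma~\ref{lem:count} applies to $\sigma_V(g,h)=d_V(gx,hx)$ for $V\in\Omega$. It gives a finite set $F\subseteq\Omega$ and a number $r$, which we may take to be at least $R$, such that
\begin{equation}\label{eq:support}
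d_U(gx,hx)\leq r\qquad\text{for all }g,h\in\Gamma\text{ and }U\in\s_{k+1}\setminus(gF\cup hF).
\end{equation}
Use Lemma~\ref{lem:neumann} to choose $g_1,g_2,g_3\in\Gamma$ with $g_1F$, $g_2F$, $g_3F$ pairwise disjoint. Let $m\in G^*$ be obtained by applying (H7) to $g_1x,g_2x,g_3x$ in each coordinate.

Let $U\in\s_{k+1}$ and $\gamma\in\Gamma$. The domain $U$ lies in at most one of the three sets $\gamma g_iF$, so we can choose $i\neq j$ with $U\notin\gamma g_iF\cup\gamma g_jF$. By invariance, (H7), and \eqref{eq:support},
\[d_U(\gamma m,\gamma g_ix)\leq d_U(\gamma g_ix,\gamma g_jx)+D\leq r+D.\]
The same reasoning with $1$ in place of $\gamma$ gives an index $l$ with $U\notin g_lF$ and $d_U(m,g_lx)\leq r+D$. Finally, $d_U(g_lx,\gamma g_ix)\leq r$ by \eqref{eq:support}. Hence $d_U(m,\gamma m)\leq3r+2D$, and $m$ works for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:fixed} with $k\geq D$, so that $\s_k=\s^*\setminus\lin$, and take $R\geq D$. Let $\gamma$ be a commutator of two elements of $\Gamma$. Using Lemma~\ref{lem:periodic}(3) for the linear domains, we have $d_U(x,\gamma x)\leq R$ for \emph{every} $U\in\s^*$.

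Let $\theta$ be given by (H6) for $R+1$. Then $d(x_n,\gamma_nx_n)\leq\theta$ for almost all $n$, since otherwise the domains $U_n$ supplied by (H6) would give $d_{[U_n]}(x,\gamma x)\geq R+1$. So $x^{-1}\gamma x$ belongs to the ball of radius $\theta$ in $(G,d)$, which is finite and independent of $\gamma$. Therefore $\Gamma$ has only finitely many commutators.

Suppose that each $X_n$ contains an element $s_n$ with infinite conjugacy class in $H$, and put $s=[s_n]\in\Gamma$. By Lemma~\ref{lem:orbits} for the conjugation action, $s$ has infinitely many conjugates $gsg^{-1}$ with $g\in\Gamma$. This gives infinitely many commutators $gsg^{-1}s^{-1}$, a contradiction.

So for some $n$, the centralizer of each element of $X_n$ has finite index in $H$. The intersection of these finitely many centralizers is the center of $H$. Hence $H$, and with it $G$, is virtually abelian.
\end{proof}

\subsection{Applications}

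\begin{proof}[Proof of Corollary~\ref{cor:product}]
By Theorem~\ref{thm:main}, an infinite HHG without uniform exponential growth is virtually $\Z^k$ for some $k\geq1$. It is then quasi-isometric to $\Z\times\Z^{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubes}]
A group acting properly and cocompactly on a locally finite, finite-dimensional CAT(0) cube complex with a factor system is an HHG \cite{BHS1,HS}. So Theorem~\ref{thm:main} applies to a finite index subgroup of $G$. Both alternatives pass to $G$, the second by Lemma~\ref{lem:index}.
\end{proof}

\begin{thebibliography}{AHPZ23}

\bibitem[AHPZ23]{AHPZ} C.~Abbott, M.~Hagen, H.~Petyt, and A.~Zalloum. Uniform undistortion from barycentres, and applications to hierarchically hyperbolic groups. arXiv:2305.09742.

\bibitem[ANS24]{ANS} C.~R. Abbott, T.~A. Ng, and D.~Spriano. Hierarchically hyperbolic groups and uniform exponential growth. With an appendix by R.~Gupta and H.~Petyt. \emph{Math. Z.} 306, 2024. Numbering follows arXiv:1909.00439.

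\bibitem[BHS17]{BHS1} J.~Behrstock, M.~F. Hagen, and A.~Sisto. Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups. \emph{Geom. Topol.} 21:1731--1804, 2017.

\bibitem[BHS19]{BHS2} J.~Behrstock, M.~F. Hagen, and A.~Sisto. Hierarchically hyperbolic spaces II: Combination theorems and the distance formula. \emph{Pacific J. Math.} 299:257--338, 2019.

\bibitem[BPP95]{BPP} L.~Brailovsky, D.~V. Pasechnik, and C.~E. Praeger. Subsets close to invariant subsets for group actions. \emph{Proc. Amer. Math. Soc.} 123:2283--2295, 1995.

\bibitem[BF21]{BF} E.~Breuillard and K.~Fujiwara. On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. \emph{Ann. Inst. Fourier} 71:317--391, 2021.

\bibitem[DHS17]{DHS} M.~G. Durham, M.~F. Hagen, and A.~Sisto. Boundaries and automorphisms of hierarchically hyperbolic spaces. \emph{Geom. Topol.} 21:3659--3758, 2017.

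\bibitem[DHS20]{DHS2} M.~G. Durham, M.~F. Hagen, and A.~Sisto. Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces. \emph{Geom. Topol.} 24:1051--1073, 2020.

\bibitem[EMO05]{EMO} A.~Eskin, S.~Mozes, and H.~Oh. On uniform exponential growth for linear groups. \emph{Invent. Math.} 160:1--30, 2005.

\bibitem[Hag23]{Hag} M.~Hagen. Non-colorable hierarchically hyperbolic groups. \emph{Internat. J. Algebra Comput.} 33, 2023.

\bibitem[HP22]{HP} M.~F. Hagen and H.~Petyt. Projection complexes and quasimedian maps. \emph{Algebr. Geom. Topol.} 22, 2022.

\bibitem[HS20]{HS} M.~F. Hagen and T.~Susse. On hierarchical hyperbolicity of cubical groups. \emph{Israel J. Math.} 236:45--89, 2020.

\bibitem[Hug22]{Hug} S.~Hughes. Lattices in a product of trees, hierarchically hyperbolic groups and virtual torsion-freeness. \emph{Bull. Lond. Math. Soc.} 54, 2022.

\bibitem[KS19]{KS} A.~Kar and M.~Sageev. Uniform exponential growth for CAT(0) square complexes. \emph{Algebr. Geom. Topol.} 19, 2019.

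\bibitem[Kou98]{Kou} M.~Koubi. Croissance uniforme dans les groupes hyperboliques. \emph{Ann. Inst. Fourier} 48:1441--1453, 1998.

\bibitem[Man10]{Man} J.~Mangahas. Uniform uniform exponential growth of subgroups of the mapping class group. \emph{Geom. Funct. Anal.} 19:1468--1480, 2010.

\bibitem[Neu54]{Neu} B.~H. Neumann. Groups covered by permutable subsets. \emph{J. London Math. Soc.} 29:236--248, 1954.

\bibitem[PS23]{PS} H.~Petyt and D.~Spriano. Unbounded domains in hierarchically hyperbolic groups. \emph{Groups Geom. Dyn.} 17, 2023.

\bibitem[SS26]{SS} R.~Sauer and E.~Schesler. An acylindrically hyperbolic group of non-uniform exponential growth. arXiv:2606.15945.

\bibitem[SW92]{SW} P.~B. Shalen and P.~Wagreich. Growth rates, $\Z_p$-homology, and volumes of hyperbolic 3-manifolds. \emph{Trans. Amer. Math. Soc.} 331:895--917, 1992.

\bibitem[WY23]{WY} R.~Wan and W.~Yang. Uniform exponential growth for groups with proper product actions on hyperbolic spaces. arXiv:2307.08400.

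\bibitem[Wil04]{Wil} J.~S. Wilson. On exponential growth and uniformly exponential growth for groups. \emph{Invent. Math.} 155:287--303, 2004.

\end{thebibliography}

\end{document}
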